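\documentclass{amsart}

\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of Zhong's characterization theorem]{A short proof of Zhong's characterization of finite abelian groups via sets of lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a transfer Krull monoid over a finite abelian group $G$ whose Davenport constant is at least four. It is conjectured that $G$ can be recovered from the system $\mathcal L(H)$ of sets of lengths of $H$. Zhong confirmed this for $G\cong C_n^r$ when $r\le n-3$, and when $r\ge n-1$ and $n$ is a prime power. We give a short and self-contained proof of this theorem. It uses neither the structure theory of sets of lengths nor the earlier results on minimal distances on which the original proof rests.
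\end{abstract}

\maketitle

\section{Introduction and Main Result}\label{s1}

Let $H$ be a monoid in which every non-unit is a product of atoms. The set of lengths $\mathsf L(a)$ of a non-unit $a$ consists of all $k$ such that $a$ is a product of $k$ atoms. Units have the set of lengths $\{0\}$, and $\mathcal L(H)$ denotes the family of all these sets. If $H$ is a transfer Krull monoid over a finite abelian group $G$, such as the multiplicative monoid of a ring of integers with class group $G$, then $\mathcal L(H)$ equals the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$. The Characterization Problem asks whether this system determines $G$ (see \cite{Ge16} and \cite[Section 7.3]{GHK}). With $\mathsf D(G)$ denoting the Davenport constant, the expected answer is as follows.

\begin{conjecture}
A finite abelian group $G$ with $\mathsf D(G)\ge 4$ is determined up to isomorphism by $\mathcal L(G)$.
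\end{conjecture}

The conjecture holds for cyclic groups and elementary $2$-groups \cite[Theorem 7.3.3]{GHK}, and for groups of rank two \cite{Sc09,GS19}. The groups $C_n^r$ were treated for $r$ small compared with $n$ in \cite{GZ17,Zh18a}, after which Zhong obtained the following result \cite[Theorem 1.2]{Zh18b}.

\begin{theorem}\label{main}
Let $H$ and $H'$ be transfer Krull monoids over finite abelian groups $G$ and $G'$ such that $\mathcal L(H)=\mathcal L(H')$. Suppose that $\mathsf D(G)\ge 4$ and that $G\cong C_n^r$ with $r,n\in\N$. Then $G\cong G'$ in each of the following cases.
\begin{enumerate}
\item $r\le n-3$.
\item $r\ge n-1$ and $n$ is a prime power.
\end{enumerate}
\end{theorem}

The proof in \cite{Zh18b} builds on the structure theory of long sets of lengths \cite[Section 4.3]{GHK}, on direct and inverse theorems about the set of minimal distances \cite{GZ16,Zh18a}, and on the cases of the conjecture settled in \cite{GHK,Zh18a}. The recent preprint \cite{Zh26} covers the remaining groups $C_n^r$, and it quotes Theorem \ref{main} as an ingredient. We know of no other proof.

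The purpose of this paper is to prove Theorem \ref{main} from first principles. We keep Zhong's strategy of comparing the elasticities $\rho^*(G,d)$ and $\rho^*(G',d)$, and we simplify it in three places.
\begin{itemize}
\item The structure theory is replaced by passing to a subsequence (Proposition \ref{invariance}).
\item The bounds on minimal distances from \cite{GZ16,Zh18a} are replaced by counting the occurrences of one group element in one factorization (Proposition \ref{large}). Part 1 then follows from the choice $d=\max\{r,n-r-1\}$.
\item The group $C_n^{n-1}$ requires a classification of extremal subsets in \cite[Proposition 3.8]{Zh18b}. Here we read off its exponent from the gap below the maximum of one set of lengths.
\end{itemize}
Most of the intermediate statements are known in some form. We indicate their sources, and those of the ideas we borrow, but we prove all of them. Section \ref{s2} contains notation and elementary facts, and Section \ref{s3} deals with $\rho^*(G,d)$. We prove Theorem \ref{main} in Section \ref{s4} and close with some remarks.

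From now on, $G\cong C_{n_1}\oplus\ldots\oplus C_{n_r}$ with $1<n_1\mid\ldots\mid n_r$ is a nontrivial finite abelian group of rank $r$ and exponent $n=n_r$.

\section{Background on transfer Krull monoids and sets of lengths}\label{s2}

We write $\N$ for the set of positive integers and $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Nonzero elements $e_1,\ldots,e_s\in G$ are independent if the sum $\langle e_1\rangle+\ldots+\langle e_s\rangle$ is direct.

\medskip\noindent{\bf Monoids of zero-sum sequences.}
A sequence over $G_0\subset G$ is an element $S=g_1\ldots g_\ell=\prod_{g}g^{\mathsf v_g(S)}$ of the free abelian monoid on $G_0$. It has length $|S|=\ell$, support $\supp(S)=\{g_1,\ldots,g_\ell\}$, sum $\sigma(S)=\sum_i g_i$, and cross number $\mathsf k(S)=\sum_i 1/\ord(g_i)$. The sequences with sum zero form a monoid $\mathcal B(G_0)$. Its atoms, called the atoms over $G_0$, are the minimal nonempty zero-sum sequences, and $\mathsf D(G)$ is the largest length of an atom over $G$. The atoms $g^{\ord(g)}$ have cross number $1$. We call $G_0$ an LCN-set if no atom over $G_0$ has cross number less than $1$.

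The set of lengths $\mathsf L(B)$ of $B\in\mathcal B(G_0)$ is the same in $\mathcal B(G_0)$ as in $\mathcal B(G)$. The elasticity $\rho(G_0)$ is the supremum of $\max\mathsf L(B)/\min\mathsf L(B)$ over all nonempty $B\in\mathcal B(G_0)$, with $\rho(\emptyset)=1$. We put $\mathcal L(G)=\mathcal L(\mathcal B(G))$.

\medskip\noindent{\bf Transfer Krull monoids.}
An atomic unit-cancellative monoid $H$ is a transfer Krull monoid over $G$ if there is a surjective homomorphism $\theta\colon H\to\mathcal B(G)$ such that $\theta^{-1}(1)$ is the unit group of $H$ and, for each non-unit $a$, every factorization of $\theta(a)$ into atoms lifts, up to order, to one of $a$. Such a map preserves sets of lengths, so $\mathcal L(H)=\mathcal L(G)$ (see \cite{Ge16}). We need nothing else about $H$.

\medskip
The first two lemmas are classical (see \cite[Chapters 5 and 6]{GHK}).

\begin{lemma}\label{cross}
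Let $G_0\subset G$ be nonempty.
\begin{enumerate}
\item If $A$ is an atom over $G_0$, then $\{n,n\mathsf k(A)\}\subset\mathsf L(A^n)$.
\item If $\alpha$ and $\beta$ are the least and the greatest cross number of an atom over $G_0$, then $\max\{\beta,1/\alpha\}\le\rho(G_0)\le\beta/\alpha$. In particular, $\rho(G_0)=\beta$ if $G_0$ is an LCN-set.
\end{enumerate}
\end{lemma}

\begin{proof}
The sequence $A^n$ is a product of $n\mathsf k(A)$ atoms of the form $g^{\ord(g)}$. This gives the first assertion and the lower bound in the second. If $k,\ell\in\mathsf L(B)$ with $B\in\mathcal B(G_0)$, then $\ell\alpha\le\mathsf k(B)\le k\beta$, which gives the upper bound.
\end{proof}

\begin{lemma}\label{dav}
Let $D=\mathsf D(G)$.
\begin{enumerate}
\item $1+\sum_{i=1}^r(n_i-1)\le D\le|G|$, and $\mathsf D(K)<D$ for every proper subgroup $K$.
\item If $U_1\ldots U_k=V_1\ldots V_\ell$ with atoms $U_i,V_j$, then $2\ell\le kD$. If equality holds and $D\ge3$, then $|U_i|=D$ and $|V_j|=2$ for all $i,j$. Moreover, $D=\max\{\max L\mid 2\in L\in\mathcal L(G)\}$.
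\item If $n$ is a power of a prime $p$, then $\mathsf k(A)\le 1+(r-1)(1-1/n)$ for every atom $A$ over $G$, and $\mathsf D(C_n^r)=1+r(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $(e_1,\ldots,e_r)$ is a basis with $\ord(e_i)=n_i$, then $(e_1+\ldots+e_r)\prod_i e_i^{n_i-1}$ is an atom. The nonempty initial partial sums of an atom are distinct, so $D\le |G|$. If $hS$ is an atom over $K$ with $h\in K$, and if $g\notin K$, then $g(h-g)S$ is a longer atom over $G$.

2. If $0$ occurs $z$ times in $B=U_1\ldots U_k$, then $2(\ell-z)\le|B|-z\le(k-z)D$. This yields the first two assertions. For the third, note that $\{2,D\}\subset\mathsf L(U(-U))$ for every atom $U$ of length $D$, where $-U$ is obtained by negating all terms.

3. We recall the group algebra argument of Olson \cite{Ol69} and Geroldinger \cite{Ge94}. Write $A=gS$, where $g$ is a term of largest order $m$. The terms of $A$ generate a group that embeds in $C_m^r$, so we may view $A$ as an atom over $C_m^r$, and we may assume $m>1$. The augmentation ideal $I$ of $\mathbb F_p[C_m^r]$ is generated by $r$ elements $1-X^{e_i}$ whose $m$th powers vanish. Hence $I^{r(m-1)+1}=0$. Each $h\in C_m^r$ has the form $(m/\ord(h))h'$, so $1-X^h=(1-X^{h'})^{m/\ord(h)}$. The product of $1-X^h$ over all terms $h$ of $S$ therefore lies in $I^{m\mathsf k(S)}$. Its coefficient at $X^0$ is $1$, because $S$ has no nonempty zero-sum subsequence. Thus $m\mathsf k(S)\le r(m-1)$, and
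\[
\mathsf k(A)\le 1+(r-1)(1-1/m)\le 1+(r-1)(1-1/n).
\]
The value of $\mathsf D(C_n^r)$ follows from $|A|\le n\mathsf k(A)$ and item 1.
\end{proof}

The next lemma isolates a prime-by-prime argument that occurs in \cite[Lemma 3.5]{GZ16} and \cite[Lemma 3.7]{Zh18b}.

\begin{lemma}\label{rel}
Let $g_1,\ldots,g_s$ be elements of a finite abelian group of rank at most $d$. Then $\Lambda=\{x\in\Z^s\mid\sum_i x_ig_i=0\}$ is generated by those of its elements that have at most $d+1$ nonzero coordinates.
\end{lemma}

\begin{proof}
Let $\Lambda'$ be the subgroup that these elements generate, let $K=\langle g_1,\ldots,g_s\rangle$, and let $p$ be a prime. The vector space $K/pK$ is spanned by the images of the $g_i$ with $i\in J$, for some $J$ with $|J|\le d$. The index $c$ of $\langle g_i\mid i\in J\rangle$ in $K$ is then prime to $p$. For each $j\notin J$, some element of $\Lambda$ is supported on $J\cup\{j\}$ and has $j$th coordinate $c$. Given $x\in\Lambda$, we can subtract multiples of these elements from $cx$ to obtain an element of $\Lambda$ supported on $J$. Hence $c\Lambda\subset\Lambda'$. The annihilator of $\Lambda/\Lambda'$ is thus contained in no ideal $p\Z$, and so $\Lambda=\Lambda'$.
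\end{proof}

\section{The invariant $\rho^*(G,d)$}\label{s3}

In this section $d$ denotes a positive integer.

\begin{definition}
A subset $G_0\subset G$ is \emph{$d$-regular} if, for every $B\in\mathcal B(G_0)$, all elements of $\mathsf L(B)$ are congruent modulo $d$. We set
\[
\rho^*(G,d)=\max\{\rho(G_0)\mid G_0\subset G\text{ is $d$-regular}\}.
\]
\end{definition}

This is the invariant of \cite[Definition 3.3]{Zh18b}, extended to all $d$ by allowing the value $1$. The following statement corresponds to \cite[Proposition 3.5]{Zh18b}.

\begin{proposition}\label{invariance}
If $G'$ is a finite abelian group with $\mathcal L(G)=\mathcal L(G')$, then $\rho^*(G,d)=\rho^*(G',d)$.
\end{proposition}

\begin{proof}
Let $G_0\subset G$ be $d$-regular, let $B\in\mathcal B(G_0)$ be nonempty, and let $k,\ell\in\mathsf L(B)$. By symmetry it suffices to show that $\rho^*(G',d)\ge\ell/k$.

For $N\in\N$ choose $B_N\in\mathcal B(G')$ with $\mathsf L(B_N)=\mathsf L(B^N)$. Restrict $N$ to an infinite set along which each multiplicity $\mathsf v_g(B_N)$ is constant or tends to infinity, and let $G_0'$ be the set of all $g$ of the second kind. Every element of $\mathcal B(G_0')$ divides some $B_N$, so $G_0'$ is $d$-regular.

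Factor $B_N$ into $Nk$ atoms, and let $C_N$ be the product of those that have a term outside $G_0'$. Then $|C_N|\le c$ for a constant $c$, and $B_N'=B_NC_N^{-1}\in\mathcal B(G_0')$ satisfies $\min\mathsf L(B_N')\le Nk$. In a factorization of $B_N$ into $N\ell$ atoms, $C_N$ divides the product of at most $c$ factors, and the product of the others divides $B_N'$. Hence $\max\mathsf L(B_N')\ge N\ell-c$. Letting $N\to\infty$, we get $\rho(G_0')\ge\ell/k$.
\end{proof}

Lower bounds come from two standard examples (compare \cite[Propositions 4.1.2 and 6.8.2]{GHK}).

\begin{lemma}\label{examples}
Let $m\ge2$.
\begin{enumerate}
\item If $C_m^{d+1}$ embeds in $G$, then $\rho^*(G,d)\ge1+d(1-1/m)$. In particular, $r>d$ implies $\rho^*(G,d)\ge1+d/2$.
\item If $m\ge d+2$ and $C_m^{m-d-1}$ embeds in $G$, then $\rho^*(G,d)\ge m/(m-d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take independent elements $e_1,\ldots,e_s$ of order $m$, with $s=d+1$ in the first case and $s=m-d-1$ in the second. Put $e_0=e_1+\ldots+e_s$ in the first case and $e_0=-(e_1+\ldots+e_s)$ in the second. Apart from $e_0^m,\ldots,e_s^m$, the atoms over $G_0=\{e_0,\ldots,e_s\}$ are, respectively,
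\[
W_a=e_0^a(e_1\ldots e_s)^{m-a}\quad(a\in[1,m-1])\qquad\text{and}\qquad W=e_0e_1\ldots e_s.
\]
In both cases the additive function $B\mapsto\mathsf k(B)+d\,\mathsf v_{e_0}(B)/m$ takes only the values $1$ and $1+d$ on atoms. Hence $G_0$ is $d$-regular. Since $\mathsf k(W_1)=1+d(1-1/m)$ and $\mathsf k(W)=(m-d)/m$, Lemma \ref{cross}.2 gives the bounds.
\end{proof}

For upper bounds we examine the atoms whose cross number differs from $1$. The first two items below are essentially \cite[Lemma 2.6]{Zh18b}, and the third is close to \cite[Theorem 3.2]{Sc09}.

\begin{lemma}\label{small}
Suppose that $n\le2d+1$, and let $A$ be an atom over a $d$-regular set $G_0\subset G$.
\begin{enumerate}
\item If $\mathsf k(A)<1$, then $n\ge d+2$ and $A$ is a product of $n-d$ distinct elements of order $n$.
\item If $\mathsf k(A)>1$, then $\supp(A)$ is an LCN-set with at least $d+2$ elements.
\item If $\mathsf k(A)<1$, then $C_n^{n-d-1}$ embeds in $G$.
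\end{enumerate}
\end{lemma}

\begin{proof}
1. We have $2\le|A|\le n\mathsf k(A)<n$, and $n\mathsf k(A)\equiv n\pmod d$ by Lemma \ref{cross}.1. As $n-2d\le1$, this forces $n\mathsf k(A)=n-d\ge2$. The same applies to every atom over $G_0$ of cross number less than $1$, so $\mathsf k(A)$ is the least cross number of an atom over $G_0$.

A factorization of $A^{d+1}$ has length greater than $1$ and congruent to $1$ modulo $d$. It thus has at least $d+1$ factors, and so each factor has cross number $\mathsf k(A)$. In particular, no atom $g^{\ord(g)}$ divides $A^{d+1}$. Hence $(d+1)\mathsf v_g(A)<\ord(g)$ for all $g\in\supp(A)$. Since $d+1>n/2$, we get $\ord(g)=n$ and $\mathsf v_g(A)=1$, and therefore $|A|=n-d$.

2. By item 1, an atom over $\supp(A)$ of cross number less than $1$ would divide $A$, which is impossible. Let $s=|\supp(A)|$. The sequence $P=\prod_{g\in\supp(A)}g^{\ord(g)}$ is a product of $s$ atoms and has $A$ as a proper divisor. A factorization of $P$ that contains $A$ has a length $\ell$ with $2\le\ell<\mathsf k(P)=s$. Since $\ell\equiv s\pmod d$, we obtain $s\ge d+2$.

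3. Write $A=g_0g_1\ldots g_s$ with $s=n-d-1\le d$. By items 1 and 2, all atoms over $\supp(A)$ other than $A$ have cross number $1$. Let $W$ be an atom over $\{g_1,\ldots,g_s\}$, and let $h\in[1,n]$ be its largest multiplicity. Then $A^h=WW'$, where $A$ divides neither $W$ nor $W'$. So $A^h$ is a product of atoms of cross number $1$, and $\mathsf L(A^h)$ contains both $h$ and $\mathsf k(A^h)=h-hd/n$. Regularity gives $h=n$, that is, $W=g_i^n$ for some $i$. Hence $g_1,\ldots,g_s$ are independent.
\end{proof}

The next proposition is the main step. Its two assertions correspond to \cite[Proposition 3.7]{Zh18a} and \cite[Lemma 3.7]{Zh18b}. The idea of counting multiplicities in a minimal relation comes from \cite[Lemma 3.6]{GZ16}, where the relation involves arbitrary atoms of cross number $1$. By Lemma \ref{rel} we need to multiply only by atoms $g^{\ord(g)}$, and this makes the count immediate. A related count for such atoms appears in \cite[Lemma 3.2]{Zh26}, in the range $d\ge n-3$.

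\begin{proposition}\label{large}
Suppose that $n\le2d+1$, and let $A$ be an atom over a $d$-regular subset of $G$ with $\mathsf k(A)>1$. Then $r\ge d+1$. If $r=d+1$, then $\mathsf k(A)\in1+\frac{d}{n_1}\Z$.
\end{proposition}

\begin{proof}
Let $G_0=\supp(A)$, and let $M\subset\mathcal B(G_0)$ be the submonoid generated by the atoms of cross number $1$. By Lemma \ref{small}.2, $G_0$ is an LCN-set and $M$ contains every $B\in\mathcal B(G_0)$ with $|\supp(B)|\le d+1$.

Let $m\in\N$ be such that $mG$ has rank at most $d$. Lemma \ref{rel}, applied to the family $(mg)_{g\in G_0}$, writes the vector $(\mathsf v_g(A))_{g\in G_0}$ as a sum of vectors $y$ that have at most $d+1$ nonzero coordinates and satisfy $\sum_g my_gg=0$. Adding a suitable multiple of $\ord(g)$ to each negative coordinate $my_g$ turns $my$ into the vector of multiplicities of an element of $M$. Therefore
\begin{equation}\label{eq:M}
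A^mQ\in M\quad\text{for some product $Q$ of atoms $g^{\ord(g)}$ with $g\in G_0$.}
\end{equation}
Both $m+\mathsf k(Q)$ and $m\mathsf k(A)+\mathsf k(Q)$ then lie in $\mathsf L(A^mQ)$, so
\begin{equation}\label{eq:cong}
m(\mathsf k(A)-1)\in d\Z.
\end{equation}
If $r=d+1$, we can take $m=n_1$, and the second assertion follows.

Now suppose that $r\le d$, so that we can take $m=1$. We may assume that $A$ has minimal support among the atoms satisfying the hypothesis. Then every atom over $G_0$ of cross number greater than $1$ has support $G_0$. By \eqref{eq:cong}, applied to that atom, its cross number is at least $d+1$. Every element of $\mathcal B(G_0)\setminus M$ is divisible by such an atom.

Since $A\notin M$, \eqref{eq:M} shows that there are $B\in\mathcal B(G_0)\setminus M$ and $g\in G_0$ with
\[
Bg^{\ord(g)}=V_1\ldots V_t,
\]
where $V_1,\ldots,V_t$ are atoms of cross number $1$. Choose such an equation with $|B|$ minimal. By the previous paragraph, $v=\mathsf v_g(B)\ge1$ and $t=\mathsf k(B)+1\ge d+2$. No $V_i$ divides $B$, since otherwise we could cancel it and replace $B$ by $BV_i^{-1}\notin M$. Hence $\mathsf v_g(V_i)\ge v+1$ for every $i$, and counting the occurrences of $g$ gives
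\[
n\ge\ord(g)\ge t(v+1)-v\ge2t-1\ge2d+3,
\]
a contradiction.
\end{proof}

We now derive what we need about $\rho^*(G,d)$; compare \cite[Proposition 3.8]{Zh18b}. The exchange between $g$ and $-g$ in the proof of item 3 is used there and in \cite[Proposition 3.8]{GS19}.

\begin{proposition}\label{values}
Suppose that $|G|\ge3$.
\begin{enumerate}
\item If $r\le d$, $n\le2d+1$, and $\rho^*(G,d)>1$, then $n\ge d+2$, the group $C_n^{n-d-1}$ embeds in $G$, and $\rho^*(G,d)=n/(n-d)$.
\item The largest $d$ with $\rho^*(G,d)>1$ is $\max\{r-1,n-2\}$.
\item If $d=\max\{r-1,n-2\}$ and $\rho^*(G,d)>1+d/2$, then $r=d+1$, and we have $n_1=d+2$ or $\rho^*(G,d)\in1+\frac{d}{n_1}\Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By Proposition \ref{large}, all atoms over $d$-regular sets have cross number at most $1$. By Lemma \ref{cross}.2, one of them has cross number $1/\rho^*(G,d)<1$. Apply Lemma \ref{small} to this atom.

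2. Lemma \ref{examples} gives $\rho^*(G,d)>1$ for $d=\max\{r-1,n-2\}$, and item 1 excludes all larger $d$.

3. Note that $n\le d+2\le2d+1$. If $r\le d$, then item 1 gives $\rho^*(G,d)=1+d/2$. Hence $r=d+1$. Let $G_0$ be a minimal $d$-regular set with $\rho(G_0)=\rho^*(G,d)$. If $G_0$ is an LCN-set, then $\rho(G_0)$ is the cross number of an atom over $G_0$, and Proposition \ref{large} finishes the proof.

Otherwise, Lemma \ref{small}.1 shows that $n=d+2$ and that $G_0$ contains elements $g$ and $-g$ of order $n$. Put $G_1=G_0\setminus\{g,-g\}$. If $\langle g\rangle\cap\langle G_1\rangle=\{0\}$, then $\mathcal B(G_0)=\mathcal B(\{g,-g\})\times\mathcal B(G_1)$, whence $\rho(G_0)=\max\{n/2,\rho(G_1)\}$. As $\rho(G_0)>n/2$, this contradicts the minimality of $G_0$.

So there is a sequence $T$ over $G_1$ whose sum is a nonzero element of $\langle g\rangle$. Take a shortest one, and write $\sigma(T)=ag$ with $a\in[1,n-1]$. No proper nonempty subsequence of $T$ has its sum in $\langle g\rangle$, since it or its complement would be a shorter choice. Thus $U=T(-g)^a$ and $V=Tg^{n-a}$ are atoms. The equation
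\[
U\cdot g^n=V\cdot\big(g(-g)\big)^a
\]
gives $d\mid a-1$, so $a\in\{1,n-1\}$. Since $\pm g\notin G_1$, we have $|T|\ge2$. Hence $U$ and $V$ have more than $n-d$ terms, and their cross numbers are at least $1$ by Lemma \ref{small}.1. Proposition \ref{large} now yields $d/n=|\mathsf k(U)-\mathsf k(V)|\in\frac{d}{n_1}\Z$. Therefore $n_1=n=d+2$.
\end{proof}

\section{Proof of the Main Theorem}\label{s4}

We first separate one pair of groups. This is a special case of \cite[Theorem 7.3.3]{GHK}.

\begin{lemma}\label{pair}
If $m\ge4$, then $\mathcal L(C_m)\ne\mathcal L(C_2^{m-1})$.
\end{lemma}

\begin{proof}
If $m\ge5$, then $\rho^*(C_m,m-3)=1<\rho^*(C_2^{m-1},m-3)$ by Proposition \ref{values}.1 and Lemma \ref{examples}.1, so Proposition \ref{invariance} applies.

Let $m=4$. For a basis $(e_1,e_2,e_3)$ of $C_2^3$, put $S_i=h_i(h_i+e_3)$, where $(h_1,h_2,h_3)=(e_1,e_2,e_1+e_2)$. The product of the three atoms $S_1S_2$, $S_2S_3$, and $S_3S_1$ is also a product of six atoms. By Lemma \ref{dav}.2, a sequence over $C_4=\langle g\rangle$ with factorization lengths $3$ and $6$ would be a product of three atoms of length four, and also of atoms of length two. This is impossible: the atoms of length four are $g^4$ and $(-g)^4$, so $g$ and $-g$ would have different multiplicities.
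\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\mathcal L(G)=\mathcal L(G')$. This system does not consist of singletons, so $G'$ is nontrivial. Write $G'\cong C_{n_1'}\oplus\ldots\oplus C_{n_{r'}'}$ with $1<n_1'\mid\ldots\mid n_{r'}'=n'$. By Lemma \ref{dav}, the two groups have the same Davenport constant $D\ge4$, and they are isomorphic as soon as one embeds in the other. By Proposition \ref{invariance}, $\rho^*(G,d)=\rho^*(G',d)$ for all $d$. Hence Proposition \ref{values}.2 gives
\begin{equation}\label{eq:max}
\max\{r-1,n-2\}=\max\{r'-1,n'-2\}.
\end{equation}

\smallskip\noindent{\bf Case 1:} $r\le n-3$.

Put $d=\max\{r,n-r-1\}$. Then $r\le d\le n-2$, $n\le2d+1$, and $n-d-1\le r$. Lemma \ref{examples}.2 and Proposition \ref{values}.1 give
\[
\rho^*(G',d)=\rho^*(G,d)=\frac{n}{n-d}=1+\frac{d}{n-d}.
\]
Suppose that $r'>d$. Then Lemma \ref{examples}.1 forces $d=n-2$, so $r=1$ and $D=n$. As $r'\ge n-1$, Lemma \ref{dav}.1 yields $G'\cong C_2^{n-1}$, contrary to Lemma \ref{pair}.

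Hence $r'\le d$, and $n'\le n\le2d+1$ by \eqref{eq:max}. Proposition \ref{values}.1, applied to $G'$, shows that $n'=n$ and that there are embeddings
\[
C_n^{n-d-1}\hookrightarrow G'\hookrightarrow C_n^d.
\]
By the choice of $d$, one of the two outer groups is isomorphic to $G$. Thus $G\cong G'$.

\smallskip\noindent{\bf Case 2:} $r\ge n$ and $n$ is a prime power.

By Lemma \ref{dav}.3 we have $D=1+r(n-1)$. Put $d=r-1$, so that $d=\max\{r'-1,n'-2\}$ by \eqref{eq:max}. If $n=2$, then $\mathsf D(G')=r+1$, and $r'=r$ or $n'=r+1$. By Lemma \ref{dav}.1, $G'$ is isomorphic to $C_2^r$ or to $C_{r+1}$, and Lemma \ref{pair} excludes the latter.

Let $n\ge3$. Since $n\le d+1$, every $d$-regular subset of $G$ is an LCN-set by Lemma \ref{small}.1. Lemmas \ref{cross}.2, \ref{dav}.3, and \ref{examples}.1 therefore give
\[
\rho^*(G',d)=\rho^*(G,d)=1+d(1-1/n)>1+d/2.
\]
Proposition \ref{values}.3, applied to $G'$, shows that $r'=r$, and that $n_1'=r+1$ or $n\mid n_1'$. In either case $n_1'\ge n$. Now $1+\sum_{i=1}^r(n_i'-1)\le D=1+r(n-1)$ forces $n_i'=n$ for all $i$.

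\smallskip\noindent{\bf Case 3:} $r=n-1$ and $n$ is a prime power.

Again $D=1+r(n-1)$, and $n\ge3$ because $D\ge4$. By \eqref{eq:max} we have $r'\le r$ and $n'\le n$. It suffices to find an element of order $n$ in $G'$, for then $G'$ embeds in $G$.

Let $(e_1,\ldots,e_r)$ be a basis of $G$, let $N=n|G'|$, and put
\[
e_0=e_1+\ldots+e_r,\qquad U=e_0(e_1\ldots e_r)^{n-1},\qquad B=\big(U(-U)\big)^N.
\]
We call an atom $g(-g)$ a pair. The sequence $B$ is a product of $2N$ atoms, and also of $ND$ pairs. Any $r$ of the elements $e_0,\ldots,e_r$ form a basis of $G$. So an atom that divides $B$ and is not a pair either equals some $(\pm e_i)^n$ or involves all $r+1=n$ indices. In both cases it has at least $n$ terms. A factorization of $B$ cannot contain exactly one such atom, because removing pairs from $B$ leaves a sequence invariant under negation. A factorization that does not consist of pairs therefore has length at most $2+(2ND-2n)/2$. Thus
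\begin{equation}\label{eq:gap}
\ell\le ND-(n-2)\quad\text{for all }\ell\in\mathsf L(B)\setminus\{ND\}.
\end{equation}

Choose $B'\in\mathcal B(G')$ with $\mathsf L(B')=\mathsf L(B)$. By Lemma \ref{dav}.2, $B'$ is a product of $2N$ atoms of length $D$, and also of $ND$ pairs. Each of these $2N$ atoms has a term of order at least $3$, because $r'\le r$ and $\mathsf D(C_2^r)=r+1<D$. By the choice of $N$, some $g\in G'$ of order $m\in[3,n]$ occurs at least $n$ times in $B'$. In the factorization into pairs, replace $m$ pairs $g(-g)$ by the two atoms $g^m$ and $(-g)^m$. This shows that $ND-(m-2)\in\mathsf L(B')$, and \eqref{eq:gap} gives $m=n$.
\end{proof}

\section{Concluding remarks}\label{s5}

Section \ref{s3} also reproves two of the results on which the original argument depends. For $G_0\subset G$, let $\Delta(G_0)$ be the set of differences between consecutive elements of the sets $\mathsf L(B)$ with $B\in\mathcal B(G_0)$. If it is nonempty, then $\min\Delta(G_0)=\gcd\Delta(G_0)$ by \cite[Proposition 1.4.4]{GHK}, so $G_0$ is $d$-regular exactly when $d$ divides this minimal distance. Proposition \ref{values}.2 thus says that the largest minimal distance is $\max\{r-1,n-2\}$, which is the main case of \cite[Theorem 1.1]{GZ16}. Proposition \ref{large} shows that the minimal distance of an LCN-set is at most $\max\{r-1,\lfloor n/2\rfloor-1\}$, which is the bound of \cite[Proposition 3.7]{Zh18a}.

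The hypothesis that $n$ is a prime power enters only through Lemma \ref{dav}.3. The groups $C_n^r$ outside Theorem \ref{main} are those with $r=n-2$, and those with $r\ge n-1$ and $n$ not a prime power. They are handled in \cite{Zh26}, and we have not reproved these cases.

\end{document}
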